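# Exponential phase locking in networks of squeezed quantum van der Pol oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that squeezing entrains one or two quantum van der Pol oscillators. This paper proves entrainment for networks of any size, with gain, loss, unequal detunings, and reactive and dissipative coupling. For strong squeezing $\eta$, throughout the classical locking range, the phase-slip rate and the linewidth are at most $e^{-\Phi+o(\eta)}$. The explicit barrier $\Phi$ is the one that instanton theory predicts for an isolated mode without gain. Dissipative coupling that is a sufficiently large multiple of $\eta$ raises the guaranteed barrier of $N$ oscillators arbitrarily close to $N\Phi$, evaluated at their mean detuning. The proofs use moment inequalities for the full master equation.

## I. Introduction

Self-sustained oscillators synchronize when a drive or a mutual interaction fixes their phases. Noise occasionally makes a locked phase slip, so the quality of synchronization depends on how long the lock lasts. In the quantum van der Pol (vdP) oscillator this noise is unavoidable [1,2].

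Sonar *et al.* found that a squeezing drive improves entrainment [3]. Cabot, Giorgi and Zambrini traced the effect numerically to two metastable phases [4]. Preethi and Senthilvelan extended the numerics to two coupled oscillators [5]. They observed two-lobed Wigner functions and a spectral peak pulled to the drive frequency, and found that coupling has little effect by comparison.

Related switching rates have been studied for cat qubits [6]. Instanton and Kramers approximations give the exponent for a single mode [7–9]. The closed forms in [8,9] rely on a hidden detailed balance, which gain generally breaks. Liang and Robin recently proved that the slow eigenvalue is exponentially small for one resonant mode with sufficiently weak loss and no gain [10]. Zapletal, Nunnenkamp and Brunelli proposed using strong nonlocal dissipation to make cat-state protection grow exponentially with the number of modes [11].

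This paper proves, without perturbation theory or detailed balance, that

1. each oscillator in an arbitrary network keeps its phase for an exponentially long time, with at least the exponent predicted in [8,9];
2. almost all of its stationary power lies in an exponentially narrow line at the drive frequency;
3. dissipative coupling that grows only linearly with the squeezing multiplies the guaranteed exponent by $N$, up to an arbitrarily small loss.

To my knowledge, no such bounds have been proved with gain, detuning or coupling.

Section II presents the model and the theorems. Section III discusses experiments, and Sec. IV concludes. The Appendix completes the proofs.

## II. Coupled van der Pol oscillators with squeezing

### A. Reactively and dissipatively coupled networks

In the frame rotating at half the pump frequency, consider

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_{j=1}^N\left(g_j\mathcal D[a_j^\dagger]+\kappa_j\mathcal D[a_j]+\gamma_2\mathcal D[a_j^2]\right)\rho+\sum_{j<l}V_{jl}\mathcal D[a_j-a_l]\rho, \tag{1}
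$$

$$
H=\sum_{j,l}h_{jl}a_j^\dagger a_l+i\eta\sum_j(a_j^{\dagger2}-a_j^2).
$$

Here $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, all rates are nonnegative, and $V_{lj}=V_{jl}$. The Hermitian matrix $h$ contains the detunings $h_{jj}=\Delta_j$ and the reactive couplings. A common rotation has fixed the squeezing phase. For $N=2$, Eq. (1) contains both models of [5] with a common $\eta$ and $\gamma_2$.

Set $\gamma_2=1$ and define

$$
n=2\eta,\qquad \gamma=\max_j(g_j+\kappa_j),\qquad J=\max_j\sum_{l\ne j}(|h_{jl}|+V_{jl}).
$$

Squeezing and two-photon loss combine into $\mathcal D[b_j]$, where $b_j=a_j^2-n$ [6]. The remaining terms have drift matrix

$$
M=-ih+\tfrac12\operatorname{diag}(g_j-\kappa_j)-\tfrac12\Lambda,
$$

where $\Lambda$ is the graph Laplacian with weights $V_{jl}$.

In the equation for any number moment, two-photon loss dominates all other terms by one power of the number. I use the standard consequences [12,13]: the evolution is completely positive and trace preserving, finite moments remain finite, and they obey their equations of motion. All states below have finite moments.

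The steady-state power spectrum is the positive measure defined by $\langle a_j^\dagger(t)a_j(0)\rangle=\int e^{i\omega t}S_j(d\omega)$.

### B. Classical picture

At large $n$, the leading mean-field equation of one oscillator is

$$
\dot z=-\bar z(z^2-n)-i\Delta z. \tag{2}
$$

Writing $z^2=re^{-i\phi}$ gives

$$
\dot r=2r(n\cos\phi-r),\qquad \dot\phi=2(\Delta-n\sin\phi).
$$

For $|\Delta|<n$ the phase converges, and then so does $r$. Every trajectory therefore tends to the saddle $0$ or to one of two locked points $\pm z_*(\Delta)$. These satisfy

$$
|z_*|^2=\sqrt{n^2-\Delta^2},\qquad |z_*^2-n|=|\Delta|,\qquad \operatorname{Re}z_*>0.
$$

The barrier that enters the quantum bounds is

$$
\Phi(n,\Delta)=\int_0^{\sqrt{n^2-\Delta^2}}\ln\frac{n^2}{k^2+\Delta^2}\,dk
=2\sqrt{n^2-\Delta^2}-2|\Delta|\arccos\frac{|\Delta|}{n}. \tag{3}
$$

It is positive throughout the locking range and equals $2n$ at resonance. The right side is the single-mode exponent of [8,9].

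### C. Quantum picture

Let $x_j=(a_j+a_j^\dagger)/2$. The observable $Z_j=\operatorname{sgn}x_j$ distinguishes the two locked phases.

**Theorem 1.** Suppose $n\ge\gamma+J+2$ and $|\Delta_j|<n$. Put

$$
p=1+2\gamma+20J\sqrt n,\qquad
\Gamma_j=n^{C_0}\,[e(1+2n/p)]^{2p}\,e^{-\Phi(n,\Delta_j)}, \tag{4}
$$

where $C_0$ is an absolute constant. The following hold for every $N$ and all values of the other detunings.

**(a)** In every steady state, the probability density of $x_j$ is at most $\Gamma_je^{4\sqrt n|x|}$ for $|x|\le\sqrt n/4$.

**(b)** Start from a product of coherent states with amplitudes $|z_l|\le3\sqrt n$ and $z_j=\pm z_*(\Delta_j)$. Then, for all $t\ge0$,
$$|\langle Z_j\rangle_t-\langle Z_j\rangle_0|\le(1+t)\Gamma_j.$$

**(c)** Let $n\to\infty$ with $\gamma,J$ bounded and $\Delta_j/n\to\delta\in(-1,1)$. Then the fraction of $S_j$ in $|\omega|\le n\Gamma_j$ tends to one.

For fixed $\gamma$, the prefactor in (4) is polynomial when $J=0$ and is $e^{O(\sqrt n\ln n)}$ for fixed $J$. It remains $e^{o(n)}$ whenever $\gamma=o(n)$ and $J=o(\sqrt n)$.

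**Notation.** Represent operators by their normally ordered symbols $U(\bar z,z)$, and write $\mathbb E\,U$ for the expectation in $\rho$. On symbols, $\mathcal L^\dagger$ acts as the adjoint of the usual $P$-representation generator [14]:

$$
\mathcal G=\sum_j\left\{\big[(Mz)_j-\bar z_jb_j\big]\partial_j-\tfrac12b_j\partial_j^2+\text{c.c.}\right\}+\sum_jg_j\partial_j\bar\partial_j. \tag{5}
$$

This is a commutation identity and does not assume a positive $P$ function.

For polynomials $f,F$ in the annihilation operators, put $\langle f,F\rangle=\operatorname{Tr}(\rho f^\dagger F)$, with seminorm $\|f\|$. If $\ell$ is a linear form with $[\ell,\ell^\dagger]\le1$, moving it to the left and applying Cauchy–Schwarz gives

$$
|\langle f,\ell F\rangle|\le\left(\|\ell f\|^2+\|f\|^2\right)^{1/2}\|F\|. \tag{6}
$$

Let $\rho,\sigma$ be positive operators of trace at most one. Call $\rho$ *admissible for* $\sigma$ if

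$$
\mathbb E\,\mathcal G|f|^2\ge-\|f\|_\sigma^2\quad\text{for every polynomial }f. \tag{7}
$$

A steady state is admissible for $\sigma=0$. The average of $e^{t\mathcal L}\sigma$ over $[0,T]$ is admissible for $\sigma$ when $T\ge1$, since the left side of (7) then equals $(\|f\|_{\rho(T)}^2-\|f\|_\sigma^2)/T$.

The next two lemmas are proved in Appendix A.

**Lemma 1.** Let $R^2\ge4(n+\gamma+1+\max_j\sum_{l\ne j}|h_{jl}|)$. If $\|z^{\mathbf m}\|_\sigma\le R^{|\mathbf m|}$ for all multi-indices $\mathbf m$, the same holds in every $\rho$ admissible for $\sigma$. Moreover, for every polynomial $F$ and integer $q\ge0$,

$$
\|z_lF\|^2\le(e^2R^2+q)\|F\|^2+e^{-2q}R^2[F]^2. \tag{8}
$$

Here $[F]=\sum|F_{\mathbf m}|R^{|\mathbf m|}$ for $F=\sum F_{\mathbf m}z^{\mathbf m}$.

Now let $c=\sum_j\alpha_ja_j$, with $\alpha$ a real unit vector. Put $X=(c+c^\dagger)/2$ and $Z=\operatorname{sgn}X$. Let $P_f(x)$ be the density of $X$ in $f\rho f^\dagger$.

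**Lemma 2.** Let $\nu\ge2$, $|\Omega|<\nu$ and $p>0$. Define

$$
K=\left\lceil\sqrt{\nu^2-\Omega^2}\right\rceil,\qquad r_k=\sqrt{k^2+\Omega^2}+p,\qquad v_k=r_1\cdots r_k,\qquad v_0=1.
$$

If $\|f(c^2-\nu)^k\|\le Wv_k$ for $0\le k\le K$, then, with an absolute constant $C$,

$$
P_f(x)\le\nu^CW^2[e(1+2\nu/p)]^{2p}\,e^{-\Phi(\nu,\Omega)+4\sqrt\nu|x|}
\qquad(|x|\le\sqrt\nu/4). \tag{9}
$$

These densities control phase slips. We have $[c,Z]=\delta(X)$ and $[c,\delta(X)]=-\delta(X)c-c^\dagger\delta(X)$, as forms on Schwartz functions. By (5), the symbol of $\mathcal L^\dagger Z$ is therefore that of $\delta(X)$ multiplied by the cubic polynomial

$$
Q=\sum_j\left\{2\alpha_j\operatorname{Re}[(Mz)_j-\bar z_jb_j]+\alpha_j^2(c+\bar c)(\operatorname{Re}b_j-g_j)\right\}.
$$

A monomial $\bar fF$ of $Q$ contributes at most $[P_f(0)+P_F(0)]/2$ in absolute value. This bound is nonnegative and linear in the state, so integration gives

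$$
\left|\operatorname{Tr}Z(e^{t\mathcal L}\sigma-\sigma)\right|\le(1+t)\,|Q|_1\max_f P_f(0). \tag{10}
$$

Here $|Q|_1$ is the sum of the absolute coefficients, and $f$ runs over the monomials of degree at most three. The densities are taken in the state averaged over $[0,1+t]$.

**Proof of Theorem 1(a,b).** Take $c=a_j$, $\nu=n$, $\Omega=\Delta_j$ and $R=3\sqrt n$, and write $b=b_j$. Let $\rho$ be admissible for any $\sigma$ with

$$
\|z^{\mathbf m}\|_\sigma\le R^{|\mathbf m|},\qquad \|b^k\|_\sigma\le v_k\quad(k\le K). \tag{11}
$$

This includes $\sigma=0$. It also includes the states in (b), for which $\|b^k\|_\sigma=|\Delta_j|^k$.

Since $[b^k]=(10n)^k\le e^{10n}k!$, Eq. (8) with $q=\lceil10n\rceil$ gives, for every monomial $f$,

$$
\|z_lfb^k\|\le3R\|fb^k\|+R^{1+\deg f}k!. \tag{12}
$$

The main step extends the Lyapunov function $b^\dagger b$ of [12] to the whole sequence $b^{\dagger k}b^k$. Define

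$$
u_k=\|b^k\|,\quad A_k=\|cb^k\|,\quad \tilde A_k=\sqrt{A_k^2+u_k^2},\quad
y_k=\frac{A_k^2+u_k^2/2}{\tilde A_k}, \tag{13}
$$

with $y_k=0$ if $\tilde A_k=0$. Because $(A^2+u^2/2)^2\ge A^2(A^2+u^2)$,

$$
A_k\le y_k\le\tilde A_k\le2y_k. \tag{14}
$$

The first inequality loses no constant factor, which is what preserves the exponent under iteration.

Equation (5) gives the exact identity

$$
\frac{\mathbb E\,\mathcal G|b^k|^2}{4k}
=-A_k^2-\tfrac12u_k^2-\operatorname{Re}\big\langle b^k,\,c\,[(k-1)c-(Mz)_j]\,b^{k-1}\big\rangle+kg_jA_{k-1}^2 .
$$

Using (6) and (7),

$$
\tilde A_ky_k\le\tilde A_k\Big(|k-1-M_{jj}|A_{k-1}+J\max_l\|z_lb^{k-1}\|\Big)+k\gamma A_{k-1}^2+\frac{v_k^2}{4k}. \tag{15}
$$

I claim that $y_k\le w_k:=2Rv_k$ for all $k\le K$. Lemma 1 gives this for $k=0$. Suppose it first fails at $k$. By (12) and (14),

$$
\|z_lb^{k-1}\|\le(6R+\tfrac12)w_{k-1}.
$$

Also $|k-1-M_{jj}|\le\sqrt{k^2+\Delta_j^2}+(\gamma+J)/2$.

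Divide (15) by $\tilde A_k>w_k$. The gain term is then at most $\gamma w_{k-1}$. Since $r_k\le3n+p$, the last term is at most $r_kw_{k-1}/(144n)\le pw_{k-1}/40$. Hence

$$
y_k\le\Big(\sqrt{k^2+\Delta_j^2}+\tfrac32\gamma+19J\sqrt n+\tfrac p{40}\Big)w_{k-1}\le r_kw_{k-1}=w_k.
$$

This contradiction proves the claim.

At most three applications of (12) now give $\|fb^k\|\le Cn^2v_k$ for monomials of degree at most three. Lemma 2 with $f=1$ proves (a). Since $|Q|_1\le Cn$ independently of $N$, Eqs. (9) and (10) prove (b) for every $\sigma$ obeying (11). ∎

Part (c) is proved in Appendix C.

### D. Strong dissipative coupling

Theorem 1 shows that moderate coupling does not reduce the exponent. Strong dissipative coupling increases it.

Let $\lambda$ be the second smallest eigenvalue of $\Lambda$, and put

$$
c=N^{-1/2}\sum_ja_j,\qquad Z=\operatorname{sgn}(c+c^\dagger),\qquad \Delta_c=\frac1N\sum_{j,l}h_{jl}.
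$$

Without reactive coupling, $\Delta_c$ is the mean detuning.

**Theorem 2.** Fix $N\ge2$, $\gamma$, $\beta$ and $\epsilon>0$. There are constants $n_0,\lambda_0$ with the following property. Suppose

$$
n\ge n_0,\qquad |h_{jl}|\le\beta n,\qquad |\Delta_c|<n,\qquad \lambda\ge\lambda_0n,
$$

and set

$$
\Gamma_c=\exp[-N\Phi(n,\Delta_c)+\epsilon n]. \tag{16}
$$

**(a)** Starting from $|\pm z_*(\Delta_c)\rangle^{\otimes N}$, one has $|\langle Z\rangle_t-\langle Z\rangle_0|\le(1+t)\Gamma_c$ for all $t\ge0$.

**(b)** Let $n\to\infty$ with $\lambda/n\to\infty$ and $\Delta_c/n\to\delta\in(-1,1)$. Then in every steady state $\|a_j-a_l\|^2=o(n)$, and the fraction of each $S_j$ in $|\omega|\le n\Gamma_c$ tends to one.

The proof is in Appendices B and C.

For the dissipative pair of [5], $\lambda=2V$. At zero mean detuning, the guaranteed exponent rises from $4\eta/\gamma_2$ at fixed $V$ to nearly $8\eta/\gamma_2$ at large $V/\eta$. This includes $\Delta_1=-\Delta_2=3\eta$, where each oscillator alone lies outside its classical locking range.

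## III. Experimental feasibility

Trapped ions have realized a quantum vdP oscillator with squeezing [15] and two dissipatively coupled vdP oscillators [16]. Superconducting circuits realize $\mathcal D[a^2-n]$ and show exponentially growing switching times [17].

A test would prepare a locked coherent state and measure the sign of its quadrature after a delay. At resonance and large $n$, the logarithm of the lifetime divided by $n$ must be at least about $2$ for weak coupling, and about $4$ for a strongly coupled pair. Dephasing and Kerr terms must be suppressed, since Eq. (1) omits them and they can change the exponent [8,9].

## IV. Conclusion

Squeezing locks vdP networks of any size for exponentially long times and concentrates their emission in an exponentially narrow line. Strong dissipative coupling makes the guaranteed barrier proportional to the number of oscillators.

The results are upper bounds on slip rates and linewidths, rather than statements about Liouvillian eigenvalues. Agreement with [8,9] suggests that $\Phi$ is optimal, but no matching lower bound is proved here. The constants are not optimized, so the bounds are informative at large $\eta/\gamma_2$ and not at the few-quantum parameters plotted in [5].

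## Appendix

### A. Moment and barrier estimates

**Proof of Lemma 1.** Suppose the moment bound first fails at degree $s\ge1$. Choose $f=z^{\mathbf m}$ of that degree with the largest norm $u>R^s$. Whenever the quotients are polynomials,

$$
\|f/z_j\|\le u/R,\qquad \|f/z_j^2\|\le u/R^2,\qquad \|z_lf/z_j\|\le u.
$$

For $m_j\ge1$, apply (6) to $u^2=\langle f,z_j(f/z_j)\rangle$. This gives $\|z_jf\|^2\ge(R^2-1)u^2\ge\frac34R^2u^2$. The four contributions of site $j$ to $\mathbb E\,\mathcal G|f|^2$ then obey

$$
\begin{aligned}
-2\operatorname{Re}\langle z_jf,b_j\partial_jf\rangle&\le-2m_j\|z_jf\|\big(\|z_jf\|-nu/R\big)\le-m_jR^2u^2,\\
-\operatorname{Re}\langle f,b_j\partial_j^2f\rangle&\le-\tfrac34m_j(m_j-1)u^2,\\
2\operatorname{Re}\langle f,(Mz)_j\partial_jf\rangle&\le m_j\Big(g_j+2\sum_{l\ne j}|h_{jl}|\Big)u^2,\\
g_j\|\partial_jf\|^2&\le\tfrac14m_j^2u^2.
\end{aligned}
$$

In the third line, the diagonal of $\Lambda$ cancels the bound on its off-diagonal entries. The total is at most $-sR^2u^2/2<-R^{2s}$, contradicting (7).

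For (8), use the operator inequality

$$
a^\dagger a\le e^2R^2+q+(eR)^{-2q}a^{\dagger(q+1)}a^{q+1}.
$$

It holds on each number state $|m\rangle$, because either $m\le e^2R^2+q$ or $(m-1)\cdots(m-q)\ge(eR)^{2q}$. Take its expectation in $F\rho F^\dagger$ and use $\|z_l^{q+1}F\|\le R^{q+1}[F]$. ∎

**Proof of Lemma 2.** Purify $f\rho f^\dagger$ to a vector-valued wave function $\psi(x)$ of $X$, so that $P_f(x)=|\psi(x)|^2$. Finite moments make $\psi$ a Schwartz function. In this representation $c=x+\frac12\partial_x$. Write $B=c^2-\nu$.

Fix $x_0$ with $|x_0|\le\sqrt\nu/4$. For $0<s<1$ define

$$
G_s(x)=(\pi s)^{-1/2}\exp\left[x^2-x_0^2-(x-x_0)^2/s\right].
$$

Direct calculation gives

$$
\partial_sG_s=c^{\dagger2}G_s,\qquad
\|G_s\|_2=[2\pi s(1-s)]^{-1/4}e^{sx_0^2/(1-s)}.
$$

Hence $\chi(s)=e^{-\nu s}\int G_s\psi\,dx$ satisfies $\chi(0^+)=\psi(x_0)$ and $\chi^{(k)}(s)=e^{-\nu s}\int G_sB^k\psi\,dx$. Taylor's formula about $\tau\in(0,1)$ yields

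$$
\frac{|\psi(x_0)|}{W}\le e^{-\nu\tau}\|G_\tau\|_2\sum_{k<K}\frac{\tau^kv_k}{k!}
+v_K\int_0^\tau\frac{s^{K-1}e^{-\nu s}}{(K-1)!}\|G_s\|_2\,ds.
$$

Choose $1-\tau=|x_0|/\sqrt\nu+1/(2\nu)\le\frac12$. Then $\|G_s\|_2\le(\nu/s)^{1/4}e^{\sqrt\nu|x_0|}$ for $s\le\tau$.

In the sum, $v_k/k!$ increases with $k$, and $e^{-\nu}/K!\le\nu^{-K}$. In the integral, $s^{K-1}e^{-\nu s}/(K-1)!\le\nu^{1-K}$. Therefore

$$
|\psi(x_0)|\le C\nu^2We^{2\sqrt\nu|x_0|}\,v_K/\nu^K.
$$

Finally, comparison of monotone sums with integrals, together with (3), gives

$$
\sum_{k=1}^K\ln\frac{\sqrt{k^2+\Omega^2}}\nu\le-\frac{\Phi(\nu,\Omega)}2+\ln\nu+3,\qquad
\sum_{k=1}^K\ln\Big(1+\frac pk\Big)\le p+p\ln\Big(1+\frac Kp\Big).
$$

The sum of these bounds controls $\ln(v_K/\nu^K)$. Squaring and using $K\le2\nu$ proves (9). ∎

### B. Quantum picture at strong dissipative coupling

This appendix proves Theorem 2(a). Constants $C$ may change from line to line and depend only on $N,\gamma,\beta$. Fix a small $\theta\in(0,1)$, and take $n$ large in terms of $\theta$. Lemma 1 applies with $R=C\sqrt n$, regardless of the size of $V_{jl}$.

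**A weighted norm.** Put $B=c^2-Nn$ and $d_j=z_j-c/\sqrt N$. Weight the relative motion by

$$
\|F\|_\theta^2=\mathbb E\big[|F|^2e^{\theta|d|^2}\big]=\sum_{\mathbf m}\frac{\theta^{|\mathbf m|}}{\mathbf m!}\|d^{\mathbf m}F\|^2\ge\|F\|^2.
$$

Since $[d_j]\le2R$, all such series converge absolutely, and $\|F\|_\theta\le e^{C\theta n}[F]$. Equations (6)–(8) extend to this norm by summation, with an extra factor $e^{C\theta n}$ in the last term of (8).

As $[B^k]\le e^{Cn}k!$, taking $q$ to be a large multiple of $n$ gives

$$
\|z_lfB^k\|_\theta\le C\sqrt n\,\|fB^k\|_\theta+e^{-n}k! \tag{17}
$$

for every monomial $f$ in $c$ and the $d_j$ of degree at most three.

Define $u_k,A_k,\tilde A_k,y_k$ as in (13), using $B$ and the weighted norm. Put $D_k^2=\sum_j\|d_jB^k\|_\theta^2$. Take $K,r_k,v_k$ from Lemma 2 with $\nu=Nn$, $\Omega=N\Delta_c$ and $p=\theta n$. Set

$$
w_k=e^{C_1\theta\ln(2/\theta)n}\,v_k,\qquad \xi=\theta^2/C_2,
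$$

with $C_1,C_2$ sufficiently large.

Let $\rho$ be admissible for a $\sigma$ with

$$
\|z^{\mathbf m}\|_\sigma\le R^{|\mathbf m|},\qquad \|B^k\|_{\sigma,\theta}\le w_k\quad(k\le K). \tag{18}
$$

The coherent states of Theorem 2 qualify, since they have $d=0$ and $|B|=N|\Delta_c|$. I claim that

$$
\Theta_k:=\max(y_k,\,D_k/\xi)\le w_k\qquad(k\le K). \tag{19}
$$

For $k\le\theta n$, this follows from $\|F\|_\theta\le e^{C\theta n}[F]$, $[B^k]\le(Cn)^k$ and $v_k\ge(\theta n)^k$. Suppose it first fails at some $k>\theta n$.

**The generator.** Write $M'=M+\Lambda/2$ and $M_c=N^{-1}\sum_{jl}M_{jl}$. Using $\sum_jd_j=0$, define

$$
\Pi=\sum_jd_j^2,\qquad T=\sum_j\bar d_jb_j=\frac{2c|d|^2}{\sqrt N}+\sum_j\bar d_jd_j^2,
$$

$$
Y=\sum_j\bar d_j^{\,2}b_j,\qquad \Upsilon=N^{-1/2}\sum_{jl}M'_{jl}d_l.
$$

Let $F=B^k$, with primes on $F$ denoting $c$-derivatives. Equation (5) gives exactly

$$
e^{-\theta|d|^2}\mathcal G\big(|F|^2e^{\theta|d|^2}\big)
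=2\operatorname{Re}\bar F(\Xi_0+\Xi_1)-\theta(\bar d\cdot\Lambda d)|F|^2+\Xi_2,
$$

where

$$
\begin{aligned}
\Xi_0&=M_c\,cF'-\frac BN\big(\bar cF'+\tfrac12F''\big),\\
\Xi_1&=\Upsilon F'-\frac\Pi N\big(\bar cF'+\tfrac12F''\big)-\frac{1+\theta}{\sqrt N}TF'
+\theta\Big[\bar d\cdot M'z-\frac{\bar cT}{\sqrt N}-\big(1+\tfrac\theta2\big)Y\Big]F,\\
\Xi_2&=\sum_jg_j\Big[\big|F'/\sqrt N+\theta\bar d_jF\big|^2+\theta(1-1/N)|F|^2\Big].
\end{aligned}
$$

The table lists all contributions of $\Xi_1$, up to constants. In it, $d$ is any $d_j$ and $\ell$ is either $c$ or a $d_j$. A dot marks the factor moved by (6). Other excess factors are removed by (17), whose remainder obeys $e^{-n}k!\le\xi w_k$.

| Term | Weighted inner product | Bound |
|---|---|---|
| $\Upsilon F'$ | $kn\langle B^k,c\cdot dB^{k-1}\rangle$ | $kn\tilde A_k\,\xi w_{k-1}$ |
| $\Pi\bar cF'$ | $k\langle cB^k,cd^2B^{k-1}\rangle$ | $kn\tilde A_k\,\xi w_{k-1}$ |
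| $\Pi F''$ | $k\langle B^k,d^2B^{k-1}\rangle$ | $k\sqrt n\,\tilde A_k\,\xi w_{k-1}$ |
| $\Pi F''$ | $k^2\langle B^k,c\cdot cd^2B^{k-2}\rangle$ | $k^2n\tilde A_k\,\xi w_{k-2}$ |
| $TF'$ | $k\langle dB^k,\ell cdB^{k-1}\rangle$ | $knD_k\,\xi w_{k-1}$ |
| $\bar d\cdot M'z\,F$ | $n\langle dB^k,\ell B^k\rangle$ | $nD_k\Theta_k$ |
| $\bar cTF$ | $\langle cdB^k,\ell dB^k\rangle$ | $n\xi^2\Theta_k^2$ |
| $YF$ | $\langle d\cdot dB^k,b_jB^k\rangle$ | $nD_k\Theta_k$ |

We have $kw_{k-1}\le w_k<\Theta_k$, $k^2w_{k-2}\le2w_k$, $\tilde A_k\le2\Theta_k$ and $D_k\le\xi\Theta_k$. Every entry is therefore at most $Cn\xi\Theta_k^2$.

The gain term $\Xi_2$ contributes at most

$$
C\big(k^2A_{k-1}^2+k\sqrt n\,\xi w_{k-1}u_k+D_k^2+u_k^2\big)\le C(n\xi+1)\Theta_k^2.
$$

**Closing the induction.** Treat $\Xi_0$ as in (15). Since $r_k\le Cn$, for large $n$ we have

$$
|k-1-NM_c|\,A_{k-1}\le(r_k-p/2)w_{k-1}\le(1-\theta/C)w_k.
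$$

Also $\Lambda\ge\lambda$ on vectors with zero sum. Admissibility thus gives

$$
\frac{4k}N\tilde A_k\big[y_k-(1-\theta/C)w_k\big]+\theta\lambda D_k^2\le C(n\xi+1)\Theta_k^2. \tag{20}
$$

If $\Theta_k=y_k$, the left side is at least $\theta^2n\Theta_k^2/C$. This contradicts (20) for large $C_2$ and $n$.

If $\Theta_k=D_k/\xi$, the left side is at least $(\theta\lambda\xi^2-Cn)\Theta_k^2$. This contradicts (20) once $\lambda\ge C_3n/\theta^5$ with $C_3$ large. Thus (19) holds.

By (17) and (19), Lemma 2 applies to all monomials of degree at most three, with $W=Cn^{3/2}w_0$. The Laplacian drops out of $Q$, so $|Q|_1\le Cn$. Since $\Phi(Nn,N\Delta_c)=N\Phi(n,\Delta_c)$, the right side of (10) is at most

$$
(1+t)\exp\big[-N\Phi(n,\Delta_c)+C\theta\ln(2/\theta)\,n\big].
$$

Choosing $\theta$ small proves Theorem 2(a) for every $\sigma$ obeying (18). ∎

### C. Power spectrum

This appendix proves Theorems 1(c) and 2(b). Let $\rho$ be a steady state. Take $(c,\nu,\Gamma)=(a_j,n,\Gamma_j)$ in the first case and $(N^{-1/2}\sum_ja_j,\,Nn,\,\Gamma_c)$ in the second. It suffices to treat small $\epsilon$, so we may assume $n\Gamma\to0$.

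**Concentration on the locked points.** In the second case, $\mathbb E\,\mathcal G|d|^2=0$ and Lemma 1 give $\lambda\,\mathbb E|d|^2\le Cn^2$. Hence $\|d_j\|^2=o(n)$, which is the first assertion of Theorem 2(b).

Consider the Husimi distribution of $c/\sqrt\nu$, jointly with $d/\sqrt n$ in the second case. Changes of operator ordering alter each scaled moment by $O(1/n)$. By Lemma 1, every subsequence has a further subsequence that converges, with all moments, to a compactly supported measure $\mu$. In the second case $d=0$ on its support.

Divide $\mathbb E\,\mathcal GU=0$ by $n$, for polynomials $U$ in the scaled $c,\bar c$, and pass to the limit. This shows that $\mu$ is invariant under (2) with $n=1$ and $\Delta=\delta$. By Sec. II B, it is supported on the fixed points $0,\pm\zeta_*$.

Equation (9) with $f=1$ makes the probability of $|X|\le\epsilon'\sqrt\nu$ exponentially small for some $\epsilon'>0$. So $\mu$ has no mass at $0$.

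Put $x_*=\sqrt\nu\operatorname{Re}\zeta_*$. Then $\langle(X^2-x_*^2)^2\rangle=o(n^2)$. Since $|X-x_*Z|\le|X^2-x_*^2|/x_*$, we may replace $Z$ by $X/x_*$ in mean square. Thus

$$
\langle Zc\rangle=\sqrt\nu\,[\zeta_*+o(1)],\qquad \langle c^\dagger c\rangle=\nu\,[|\zeta_*|^2+o(1)]. \tag{21}
$$

**Persistence of correlations.** Polarization gives

$$
c\rho=\tfrac14\sum_{m=0}^3i^m(c+i^m)\rho(c+i^m)^\dagger.
$$

The steady state obeys Lemma 1 and $A_k+u_k\le3w_k$. After division by $Cn$, each of the four positive operators in this sum therefore obeys (11) or (18), respectively. Consequently

$$
\big|\operatorname{Tr}[Ze^{t\mathcal L}(c\rho)]-\langle Zc\rangle\big|\le Cn(1+t)\Gamma. \tag{22}
$$

**Linewidth.** By the Kadison–Schwarz inequality and stationarity, $e^{t\mathcal L^\dagger}$ is a contraction semigroup for the inner product $(A,B)=\operatorname{Tr}(\rho A^\dagger B)$. Put

$$
s=n\Gamma,\qquad \mathcal R=s\int_0^\infty e^{-st}e^{t\mathcal L^\dagger}dt.
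$$

Dissipativity of the adjoint generator gives $\operatorname{Re}(\mathcal Rc,c)\ge\|\mathcal R^*c\|^2$. Since $\|Z\|=1$, Eq. (22) yields

$$
\int\frac{s^2}{s^2+\omega^2}S_c(d\omega)=\operatorname{Re}(\mathcal Rc,c)\ge|(\mathcal RZ,c)|^2\ge\big(|\langle Zc\rangle|-C\big)^2,
$$

where $S_c$ is the spectrum of $c$. Subtracting this from the total power and using (21),

$$
S_c(|\omega|>s)\le2\int\frac{\omega^2}{s^2+\omega^2}S_c(d\omega)=o(n).
$$

The total power is of order $n$, so Theorem 1(c) follows.

For Theorem 2(b), the square root of the power outside the window is a seminorm bounded by $\|\cdot\|$. Apply its triangle inequality to $a_j=c/\sqrt N+d_j$ and use $\|d_j\|^2=o(n)$. ∎
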